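\documentclass[10pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\op}{\operatorname}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Binary octics as sums of three fourth powers]{Representations of real binary octics as sums of three fourth powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the number of terms needed to solve the equation
\begin{equation*}
g_{1}^{2d}+\ldots+g_{s}^{2d}=f
\end{equation*}
in real binary forms $g_{i}$ of degree $n$, when $f$ is known to be a sum of $2d$-th powers. Our main result concerns $d=n=2$: a binary octic which is a sum of fourth powers is a sum of three of them. This decides a question left open by Kowalczyk and Vill, who proved that the optimal bound is three or four. For a general octic of this kind we single out a canonical representation, in which the three quadratic forms have interlacing roots. We then show that octics are an isolated case. The number of terms predicted by counting parameters suffices for every $f$ if and only if $d=1$, or $n=1$, or $d=n=2$.
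\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $H_{m}$ be the space of real binary forms of degree $m$, and let $d,n$ be positive integers. We write $\Sigma_{d,n}$ for the convex cone of those $f\in H_{2dn}$ for which the equation
\begin{equation}\label{main}
g_{1}^{2d}+\ldots+g_{s}^{2d}=f,\qquad g_{1},\ldots,g_{s}\in H_{n},
\end{equation}
is solvable for some $s$. The least such $s$ is the {\it length} of $f$. The largest length which occurs in $\Sigma_{d,n}$ is the {\it Pythagoras number} $p_{2d}(2,2dn)$. The cone $\Sigma_{d,n}$ has interior points, because it contains the $2dn$-th powers of linear forms and these span $H_{2dn}$. Counting parameters on one side and applying Carath\'{e}odory's theorem on the other, we obtain
\begin{equation}\label{count}
\gamma(d,n):=\left\lceil\frac{2dn+1}{n+1}\right\rceil\leq p_{2d}(2,2dn)\leq 2dn+1.
\end{equation}

Over $\C$ the parameter count gives the right answer for a general form, as was shown by Lundqvist, Oneto, Reznick and Shapiro \cite{LORS}. Over $\R$ the first inequality in (\ref{count}) is an equality in two classical cases. If $d=1$, then every nonnegative binary form is a sum of two squares. If $n=1$, then every sum of $2d$-th powers of binary linear forms is a sum of $d+1$ of them (see \cite{Rez1}). The remaining cases are tied to a problem of Choi, Dai, Lam and Reznick on higher Pythagoras numbers of polynomial rings \cite[Problem 8]{CDLR}. Kowalczyk \cite{Kow} recently completed its solution by showing that $p_{2d}(2,2dn)$ is unbounded in $n$ for each $d\geq 2$.

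The first case which is not classical is that of octics and fourth powers. The cone $\Sigma_{2,2}$ was studied by Reznick \cite[Section 7]{Rez2}, and then in detail by Kowalczyk and Vill \cite{KV}. The latter authors described its faces and proved that forms on its boundary have length at most three. They deduced that
\begin{equation*}
p_{4}(2,8)\in\{3,4\}
\end{equation*}
and left the choice between the two values open. The difficulty is in the interior of the cone. With $s=3$ the equation (\ref{main}) is a system of nine equations in nine unknowns, so there is no parameter to spare, and one has to show that a real solution always exists.

We prove that $p_{4}(2,8)=3$. The scheme of the proof is the connectedness argument by which Hilbert \cite{Hil} showed that a nonnegative ternary quartic is a sum of three squares. As in \cite{KV}, we recognize boundary points by means of linear functionals $L$ for which the ternary quartic $g\mapsto L(g^{4})$ is nonnegative. The new step is to apply Hilbert's argument to a suitable open set of triples $(g_{1},g_{2},g_{3})$ rather than to all of them. For triples with interlacing roots, the vanishing of the Jacobian reduces to an eigenvalue condition on a $3\times 3$ matrix with positive entries. Its Perron eigenvector then supplies the required functional.

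The paper is arranged as follows. In Section \ref{sec2} we determine the interlacing triples at which the map $(g_{1},g_{2},g_{3})\mapsto g_{1}^{4}+g_{2}^{4}+g_{3}^{4}$ is singular, and we deduce that its image is the whole cone $\Sigma_{2,2}$. We also show that an interior point of the cone, outside a set of codimension at least two, has exactly one representation by an interlacing triple satisfying an explicit inequality.

In Section \ref{sec3} we turn to arbitrary $d$ and $n$. We prove that $p_{2d}(2,2dn)\geq (d-1)n+1$, that $p_{4}(2,12)\geq 5$ and that $p_{6}(2,12)\geq 6$. It follows that octics and the two classical cases are the only ones in which $p_{2d}(2,2dn)=\gamma(d,n)$. We do not determine the exact value in the other cases.

\section{Solutions of the equation $g_{1}^{4}+g_{2}^{4}+g_{3}^{4}=f$ with $f$ of degree 8}\label{sec2}

Throughout this section $V=H_{2}$ and $\Sigma=\Sigma_{2,2}$. Whenever the indices $i,j,k$ occur together, they satisfy $\{i,j,k\}=\{1,2,3\}$. We consider the map between nine-dimensional spaces
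\begin{equation*}
\Phi:\;V^{3}\ni g=(g_{1},g_{2},g_{3})\mapsto g_{1}^{4}+g_{2}^{4}+g_{3}^{4}\in H_{8}.
\end{equation*}
A bound for $\Phi(g)$ on the unit circle bounds each $g_{i}$ there. Hence $\Phi$ is proper, and it sends closed sets to closed sets. The image of its differential at $g$ is
\begin{equation*}
T_{g}=g_{1}^{3}V+g_{2}^{3}V+g_{3}^{3}V.
\end{equation*}
The map $\Phi$ is invariant under the group $G$ of order $48$ which permutes the $g_{i}$ and changes their signs.

Suppose that $g$ is a basis of $V$. Then $(g_{1}:g_{2}:g_{3})$ parametrizes a smooth real conic $Q=0$, and the substitution $X_{i}\mapsto g_{i}$ identifies $H_{8}$ with the part of degree four of $\R[X_{1},X_{2},X_{3}]/(Q)$. We write $Q=\sum_{i,j} q_{ij}X_{i}X_{j}$ with a symmetric matrix $(q_{ij})$, scaled to have determinant $1$. The form $Q$ is then uniquely determined and depends continuously on $g$. Being indefinite, it has one positive and two negative eigenvalues.

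We call a basis $g$ {\it interlacing} if $q_{11},q_{22},q_{33}>0$. To explain the name, note that $q_{ii}>0$ says that the lines $X_{j}=0$ and $X_{k}=0$ meet inside the conic. This happens precisely when $g_{j}$ and $g_{k}$ have real roots which separate each other on $\mathbb{P}^{1}(\R)$. For an interlacing basis we put
\begin{equation*}
A=\left(\frac{q_{ij}}{\sqrt{q_{ii}q_{jj}}}\right)_{1\leq i,j\leq 3},\qquad \nu(g)=\lambda_{2}\lambda_{3}=\frac{\det A}{\lambda_{1}},
\end{equation*}
where $\lambda_{1}>0>\lambda_{2}\geq\lambda_{3}$ are the eigenvalues of $A$. The interlacing bases form an open subset of $V^{3}$, on which $\nu$ is continuous. Permuting the $g_{i}$, or multiplying them by nonzero constants, replaces $A$ by a conjugate under a signed permutation matrix. So these operations do not change $\nu$.

We shall need one family of examples. Setting $x=\cos(\theta/2)$ and $y=\sin(\theta/2)$, we identify $V$ with the span of $1,\cos\theta,\sin\theta$. For $0<h<1/2$ let $g^{(h)}$ be the basis
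\begin{equation}\label{family}
g^{(h)}_{i}=h+\cos\left(\theta-\frac{2\pi i}{3}\right),\qquad i=1,2,3.
\end{equation}
The sum of these forms is $3h$, and the sum of their squares is $3h^{2}+3/2$. Thus $Q$ is a positive multiple of $\kappa(\sum X_{i})^{2}-\sum X_{i}^{2}$, where $\kappa=1/3+1/(6h^{2})>1$. The basis is therefore interlacing, and
\begin{equation}\label{nufamily}
\nu(g^{(h)})=\frac{1}{(\kappa-1)^{2}}=\left(\frac{6h^{2}}{1-4h^{2}}\right)^{2}.
\end{equation}
This increases strictly from $0$ to $\infty$.

Our first result describes the singular points of $\Phi$ among interlacing bases.

\begin{thm}\label{critical}
Let $g$ be an interlacing basis of $V$. If $\nu(g)\neq 3/2$, then $T_{g}=H_{8}$. If $\nu(g)=3/2$, then $T_{g}$ is the kernel of a nonzero linear functional $L$ on $H_{8}$ with the following properties:
\begin{enumerate}
\item[(a)] $L(w^{4})>0$ for every $w\in V$ outside the three lines $\R g_{1},\R g_{2},\R g_{3}$;
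\item[(b)] $L(g_{i}^{2}w^{2})>0$ for every $w\in V$ outside the line $\R g_{i}$.
\end{enumerate}
In the latter case $\Phi(g)$ is not an interior point of $\Sigma$.
\end{thm}

\begin{proof}
The space $T_{g}$ and the properties (a), (b) are not affected when the $g_{i}$ are multiplied by nonzero constants. We may thus assume that the relation between the $g_{i}$ has matrix $A$. The set where this quadratic form is positive consists of two opposite convex cones. After changing signs, we may assume that all three coordinate vectors lie in one of them. Two vectors of the same cone have positive product, so the relation takes the form
\begin{equation*}
Q=X_{1}^{2}+X_{2}^{2}+X_{3}^{2}+2c_{1}X_{2}X_{3}+2c_{2}X_{3}X_{1}+2c_{3}X_{1}X_{2},\qquad c_{1},c_{2},c_{3}>0.
\end{equation*}

A functional on $H_{8}$ which vanishes on $T_{g}$ is the same as a functional $L$ on ternary quartics which vanishes on the multiples of $Q$ and on the nine monomials divisible by a cube. We denote its values on the six remaining monomials by
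\begin{equation*}
u_{i}=L(X_{j}^{2}X_{k}^{2}),\qquad v_{i}=L(X_{i}^{2}X_{j}X_{k}).
\end{equation*}
The conditions $L(X_{i}^{2}Q)=0$ and $L(X_{j}X_{k}Q)=0$ read
\begin{align}
u_{j}+u_{k}+2c_{i}v_{i}&=0,\label{eqA}\\
v_{i}+2(c_{i}u_{i}+c_{j}v_{k}+c_{k}v_{j})&=0.\label{eqB}
\end{align}
The three equations (\ref{eqA}) are equivalent to $u_{i}=c_{i}v_{i}-c_{j}v_{j}-c_{k}v_{k}$. After this substitution (\ref{eqB}) becomes
\begin{equation*}
(1+2c_{i}^{2})v_{i}-2(c_{i}c_{j}-c_{k})v_{j}-2(c_{i}c_{k}-c_{j})v_{k}=0.
\end{equation*}
The adjugate of $A$ has the entry $1-c_{i}^{2}$ in position $(i,i)$ and the entry $c_{i}c_{j}-c_{k}$ in position $(i,j)$. For the column vector $v$ with entries $v_{i}$, the system is therefore
\begin{equation*}
(\op{adj}A)\,v=\frac{3}{2}\,v.
\end{equation*}
The eigenvalues of $\op{adj}A$ are $\lambda_{2}\lambda_{3}=\nu(g)$ and the negative numbers $\lambda_{1}\lambda_{2}$, $\lambda_{1}\lambda_{3}$. So a nonzero solution exists if and only if $\nu(g)=3/2$. In that case the solutions form the eigenline of $A$ belonging to $\lambda_{1}$, and $T_{g}$ has codimension one.

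Assume now that $\nu(g)=3/2$. All entries of $A$ are positive, so by Perron's theorem we can choose $L$ with $v_{1},v_{2},v_{3}<0$. Put
\begin{equation*}
M=\begin{pmatrix} u_{1}&v_{3}&v_{2}\\ v_{3}&u_{2}&v_{1}\\ v_{2}&v_{1}&u_{3}\end{pmatrix},\qquad
c=\begin{pmatrix}c_{1}\\c_{2}\\c_{3}\end{pmatrix},\qquad D=\op{diag}(c_{1},c_{2},c_{3}).
\end{equation*}
The equations (\ref{eqB}) say that $Mc=-v/2$, and this vector has positive entries. Hence the symmetric matrix $DMD$ has negative entries off the diagonal and positive row sums. It is thus strictly diagonally dominant with positive diagonal, and so $M$ is positive definite.

For $w=a_{1}g_{1}+a_{2}g_{2}+a_{3}g_{3}$ let $b$ be the column vector with entries $a_{2}a_{3},a_{3}a_{1},a_{1}a_{2}$. Expanding, we find
\begin{equation*}
L(w^{4})=6\,b^{T}Mb,\qquad L(g_{i}^{2}w^{2})=u_{k}a_{j}^{2}+2v_{i}a_{j}a_{k}+u_{j}a_{k}^{2}.
\end{equation*}
The vector $b$ vanishes only if at most one $a_{i}$ is nonzero, which gives (a). The principal $2\times 2$ submatrices of $M$ are positive definite, which gives (b). Finally, the nonzero functional $L$ is nonnegative on $\Sigma$ and vanishes at $\Phi(g)\in T_{g}$. So $\Phi(g)$ is not an interior point.
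\end{proof}

Let $\Omega$ be the set of interlacing bases with $\nu(g)<3/2$. It is open and $G$-invariant, and it is nonempty by (\ref{nufamily}). Let $Z\subset H_{8}$ be the image under $\Phi$ of the set of linearly dependent triples. This is a closed semialgebraic set. The planes in $V$ form a family of dimension two, and the fourth powers of the elements of one plane span a space of dimension at most five. Therefore $\dim Z\leq 7$.

We come to the main theorem.

\begin{thm}\label{three}
Every real binary octic which is a sum of fourth powers of quadratic forms is a sum of three such powers. Thus $p_{4}(2,8)=3$.

If, moreover, $f$ is an interior point of $\Sigma$ and $f\notin Z$, then the equation $g_{1}^{4}+g_{2}^{4}+g_{3}^{4}=f$ has a solution $g\in\Omega$, and this solution is unique up to the order and the signs of the $g_{i}$.
\end{thm}

\begin{proof}
We first examine the boundary of $\Omega$. Suppose that a sequence in $\Omega$ converges to a basis $g$ of $V$. We claim that $g$ is interlacing and $\nu(g)\leq 3/2$. Along the sequence the coefficients $q_{ij}$ converge, so they are bounded. Put $\Pi=q_{11}q_{22}q_{33}$. We have $\det A=1/\Pi$, and the entries of $A$ are $1$ and $q_{jk}\sqrt{q_{ii}}/\sqrt{\Pi}$. Hence $\lambda_{1}\leq C/\sqrt{\Pi}$ for a constant $C$, and
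\begin{equation*}
\frac{3}{2}>\nu=\frac{\det A}{\lambda_{1}}\geq\frac{1}{C\sqrt{\Pi}}.
\end{equation*}
So $\Pi$ stays away from zero, and all three $q_{ii}$ have positive limits. The claim now follows from the continuity of $\nu$.

Put $U=\op{int}(\Sigma)\setminus Z$. This set is obtained from an open convex set by removing a closed semialgebraic subset of codimension at least two. It is therefore open, connected and dense in $\Sigma$. Consider the restriction
\begin{equation}\label{cover}
\Phi:\;\Omega\cap\Phi^{-1}(U)\longrightarrow U.
\end{equation}
By Theorem \ref{critical} it is a local diffeomorphism. Its source is nonempty, because $\Phi(\Omega)$ is a nonempty open subset of $H_{8}$ contained in $\Sigma$.

Let us check that (\ref{cover}) is proper. Take a compact set $K\subset U$, and let $g$ be a limit point of $\Omega\cap\Phi^{-1}(K)$. Since $\Phi(g)\notin Z$, the triple $g$ is a basis. By the claim, it is interlacing and $\nu(g)\leq 3/2$. Equality is excluded by Theorem \ref{critical}, as $\Phi(g)$ is an interior point of $\Sigma$. Thus $g\in\Omega$, and $\Omega\cap\Phi^{-1}(K)$ is closed in the compact set $\Phi^{-1}(K)$.

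It follows that (\ref{cover}) is a finite covering of the connected set $U$ with at least one sheet. The closed set $\Phi(V^{3})$ therefore contains $U$, and hence all of $\Sigma$. This gives $p_{4}(2,8)\leq 3$, and the opposite inequality is contained in (\ref{count}).

The group $G$ acts freely on the fibres of (\ref{cover}). To prove uniqueness, it is thus enough to find one fibre with at most $48$ elements. Let $g$ be the member of the family (\ref{family}) with $\nu(g)=3/2$. Let $L$ be the functional from Theorem \ref{critical}, and put $f_{0}=\Phi(g)$.

The forms $g_{1}^{4},g_{2}^{4},g_{3}^{4}$ are linearly independent. Indeed, a nonzero diagonal ternary quartic defines either a smooth curve or a union of complex lines, so it is not divisible by $Q$. By (a), each term of a representation of $f_{0}$ is a multiple of some $g_{i}^{4}$. Together these facts give $\Phi^{-1}(f_{0})=Gg$.

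The kernel of the differential of $\Phi$ at $g$ is spanned by a nonzero triple $(w_{1},w_{2},w_{3})$ with $\sum g_{i}^{3}w_{i}=0$. By the independence just proved, $w_{i}\notin\R g_{i}$ for some $i$. The function $L\circ\Phi$ has a critical point at $g$, and by (b) its second derivative in the direction of the kernel is
\begin{equation*}
12\sum_{i=1}^{3}L(g_{i}^{2}w_{i}^{2})>0.
\end{equation*}
Choose linear coordinates on $H_{8}$ of which $L$ is the last. The first eight components of $\Phi$ form a submersion at $g$. By the Morse lemma with parameters, there are coordinates $(z,t)\in\R^{8}\times\R$ near $g$ in which
\begin{equation*}
\Phi(z,t)=(z,\,\psi(z)+t^{2})
\end{equation*}
for a smooth function $\psi$. Let $N$ be a small open box around $g$ in these coordinates, consisting of interlacing bases.

The critical set of $\Phi$ in $N$ is given by $t=0$. By Theorem \ref{critical} it is also given by $\nu=3/2$. So $\nu-3/2$ has constant sign on each of the two halves $t>0$ and $t<0$ of $N$. Both signs occur, by (\ref{nufamily}). Hence $\Omega\cap N$ is one of the two halves, and $\Phi$ is injective on it. Since $\Phi$ is proper, every $f\in U$ close enough to $f_{0}$ has all its preimages in $GN$. Such an $f$ has at most $48$ preimages in $\Omega$, as required.
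\end{proof}

\begin{cor}
Let $R$ be a real closed field, and let $f\in R[t]$ have degree at most $8$. If $f$ is a sum of fourth powers in $R[t]$, then it is a sum of three fourth powers in $R[t]$.
\end{cor}

\begin{proof}
Leading coefficients of fourth powers cannot cancel, so the polynomials in any representation of $f$ have degree at most two. The assertion that every sum of four fourth powers of such polynomials is a sum of three is a first order sentence. It holds over $\R$ by Theorem \ref{three}, and so over $R$ by the Tarski--Seidenberg principle. Induction on the number of terms finishes the proof.
\end{proof}

\section{Solutions of the equation $g_{1}^{2d}+\ldots+g_{s}^{2d}=f$ for general exponent and degree}\label{sec3}

We now show that Theorem \ref{three} has no analogue for larger exponents or degrees. We begin with a bound which disposes of all but two cases. Like the argument of Kowalczyk \cite{Kow}, its proof perturbs a polynomial with real zeros and passes to a limit of representations. Here each zero imposes $d-1$ conditions on the weights of the terms.

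\begin{thm}\label{lower}
For $d\geq 2$ and $n\geq 1$ we have $p_{2d}(2,2dn)\geq (d-1)n+1$.
\end{thm}

\begin{proof}
We dehomogenize and work with polynomials in $x$. Put $r=(d-1)n+1$. Choose $r$ positive real numbers $\omega_{0}$ and $\omega_{ij}$, where $1\leq i\leq n$ and $1\leq j\leq d-1$, which have sum $1$ and are linearly independent over $\Q$. Let $P=\prod_{i=1}^{n}(x-i)$ and $P_{i}=P/(x-i)$. For $\eps>0$ we define
\begin{equation*}
f_{\eps}=\omega_{0}P^{2d}+\sum_{i=1}^{n}\sum_{j=1}^{d-1}\omega_{ij}(x-i-\eps j)^{2d}P_{i}^{2d}.
\end{equation*}
With $s=p_{2d}(2,2dn)$ we can write $f_{\eps}=\sum_{k=1}^{s}g_{k,\eps}^{2d}$, where $\deg g_{k,\eps}\leq n$.

As $\eps\to 0$ we have $f_{\eps}\to P^{2d}$, so the polynomials $g_{k,\eps}$ stay bounded. Along a suitable sequence of values of $\eps$ they converge. The limits vanish at $1,\ldots,n$, and therefore
\begin{equation*}
g_{k,\eps}\to a_{k}P,\qquad \sum_{k=1}^{s}a_{k}^{2d}=1,
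\end{equation*}
for some real numbers $a_{k}$.

Fix $i$ and put $\omega_{i0}=1-\sum_{j=1}^{d-1}\omega_{ij}$. From the definition of $f_{\eps}$ we get
\begin{equation*}
\eps^{-2d}f_{\eps}(i+\eps t)\to P'(i)^{2d}\sum_{j=0}^{d-1}\omega_{ij}(t-j)^{2d}.
\end{equation*}
Taking $t=0$, we see that the numbers $g_{k,\eps}(i)/\eps$ are bounded. After passing to a subsequence, Taylor's formula gives
\begin{equation*}
\eps^{-1}g_{k,\eps}(i+\eps t)\to P'(i)(a_{k}t-b_{k})
\end{equation*}
with real numbers $b_{k}$ depending on $i$. Hence $\sum_{k}(a_{k}t-b_{k})^{2d}=\sum_{j}\omega_{ij}(t-j)^{2d}$. Comparing coefficients, we obtain
\begin{equation}\label{moments}
\sum_{k=1}^{s}E(a_{k},b_{k})=\sum_{j=0}^{d-1}\omega_{ij}E(1,j)\qquad\mbox{for all }E\in H_{2d}.
\end{equation}

For $E(a,b)=\prod_{j=0}^{d-1}(b-ja)^{2}$ the right side of (\ref{moments}) is zero. So for each $k$ there is $j\in\{0,\ldots,d-1\}$ with $b_{k}=ja_{k}$. Next we fix $j$ and take
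\begin{equation*}
E(a,b)=a^{d+1}\prod_{\substack{0\leq l\leq d-1\\ l\neq j}}\frac{b-la}{j-l}.
\end{equation*}
Now (\ref{moments}) says that $\omega_{ij}$ is the sum of $a_{k}^{2d}$ over those $k$ for which $b_{k}=ja_{k}$.

This holds for all $i$ and $j$, with the same numbers $a_{k}$. Thus the $\Q$-span of $a_{1}^{2d},\ldots,a_{s}^{2d}$ contains $1$ and every $\omega_{ij}$, and so it contains $\omega_{0}$ as well. Its dimension is at least $r$, which gives $s\geq r$.
\end{proof}

For $(d,n)=(2,3)$ and $(3,2)$ this bound equals $\gamma(d,n)$. In these two cases we use functionals with rotational symmetry.

\begin{thm}\label{twelve}
We have $p_{4}(2,12)\geq 5$ and $p_{6}(2,12)\geq 6$.
\end{thm}

\begin{proof}
Both parts rest on the following observation. Let $L$ be a functional on $H_{2dn}$ with $L(g^{2d})\geq 0$ for all $g\in H_{n}$. Suppose that equality holds only on finitely many lines $\R g$, and that the corresponding powers $g^{2d}$ span a space of dimension at least $r$. Then $p_{2d}(2,2dn)\geq r$. Indeed, a representation of an element of the cone generated by these powers can involve only forms on the given lines. So its elements of length less than $r$ lie in finitely many subspaces of dimension less than $r$, and these do not cover the cone.

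{\it Fourth powers of cubic forms.} We restrict forms to the unit circle and write them as Laurent polynomials in $z=x+\sqrt{-1}\,y$. Let $[f]_{m}$ be the coefficient of $z^{m}$ in $f$. A real cubic form is $g=az+bz^{3}+\bar{a}z^{-1}+\bar{b}z^{-3}$ with $a,b\in\C$, and
\begin{equation*}
\begin{array}{ll}
[g^{4}]_{0}=6|a|^{4}+24|a|^{2}|b|^{2}+6|b|^{4}+8\op{Re}(a^{3}\bar{b}),\quad & [g^{4}]_{10}=4ab^{3},\\[3pt]
{[g^{4}]_{6}}=4b^{3}\bar{b}+12|a|^{2}b^{2}+4a^{3}b, & [g^{4}]_{12}=b^{4}.
\end{array}
\end{equation*}
Let $\beta>0$ be the minimum of $(6\rho^{4}-8\rho^{3}+24\rho^{2}+6)/\rho$ for $\rho>0$. The critical points of this function are the positive roots of $18\rho^{4}-16\rho^{3}+24\rho^{2}-6$. This polynomial is strictly increasing for $\rho>0$, so the minimum is attained at a single point $\rho_{0}$, and $0<\rho_{0}<1$. For $L(f)=[f]_{0}-\frac{\beta}{4}\op{Re}[f]_{10}$ we get
\begin{equation*}
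L(g^{4})\geq 6|a|^{4}-8|a|^{3}|b|+24|a|^{2}|b|^{2}+6|b|^{4}-\beta|a||b|^{3}\geq 0.
\end{equation*}

A nonzero $g$ satisfies $L(g^{4})=0$ exactly when $|a|=\rho_{0}|b|$, the number $a^{3}\bar{b}$ is real and negative, and $ab^{3}$ is real and positive. If we scale $g$ so that $|b|=1$, this means that $a=\rho_{0}\xi$ and $b=-\xi^{3}$ with $\xi^{10}=-1$. We obtain five lines. They are spanned by the forms $g_{j}(z)=g_{0}(\zeta^{j}z)$, $0\leq j\leq 4$, where $g_{0}$ is one of the solutions and $\zeta$ is a primitive tenth root of unity.

The coefficient $[g_{0}^{4}]_{6}=4b^{2}(1+3\rho_{0}^{2}-\rho_{0}^{3})$ is nonzero, and so are $[g_{0}^{4}]_{0}$ and $[g_{0}^{4}]_{12}$. A relation $\sum t_{j}g_{j}^{4}=0$ therefore implies $\sum t_{j}\zeta^{2jm}=0$ for $m=0,\pm 3,\pm 6$. These values of $m$ cover all residues modulo $5$, so every $t_{j}$ is zero. The observation applies with $r=5$.

{\it Sixth powers of quadratic forms.} With $x=\cos(\theta/2)$ and $y=\sin(\theta/2)$, a form $f\in H_{12}$ becomes a trigonometric polynomial of degree at most six. Let $A_{0}(f)$ be its constant term and $A_{m}(f)$ the coefficient of $\cos m\theta$. Put
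\begin{equation*}
B(h)=h^{6}+\frac{15}{2}h^{4}+\frac{45}{8}h^{2},\qquad C(h)=8h^{3}+3h,\qquad \alpha=\min_{h>0}\frac{B(h)+5/8}{C(h)}.
\end{equation*}
The minimum is positive and is attained on a finite nonempty set $S$. Taking $h=1/2$, we find $\alpha\leq 161/160$, and so $\alpha^{2}<21/20$. We use the functional
\begin{equation*}
L=A_{0}-\frac{8\alpha}{5}A_{3}+10A_{6}.
\end{equation*}

If $g$ is a nonzero constant function of $\theta$, then $L(g^{6})>0$. Every other nonzero quadratic form is proportional to some $g=h+\cos(\theta-\varphi)$ with $h\geq 0$. For this form
\begin{equation*}
A_{0}(g^{6})=B(h)+\frac{5}{16},\qquad A_{3}(g^{6})=\frac{5}{8}C(h)\cos 3\varphi,\qquad A_{6}(g^{6})=\frac{1}{32}\cos 6\varphi.
\end{equation*}
Writing $c=\cos 3\varphi$, we get
\begin{equation}\label{Lsix}
L(g^{6})=B(h)-\alpha C(h)c+\frac{5}{8}c^{2}.
\end{equation}
If $h=0$, this is nonnegative and vanishes only for $c=0$. If $c<0$, it is positive. So let $h>0$ and $0\leq c\leq 1$.

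Suppose that $B(h)\geq 5/8$. Then in the identity
\begin{equation*}
L(g^{6})=c\left(B(h)+\frac{5}{8}-\alpha C(h)\right)+(1-c)\left(B(h)-\frac{5}{8}c\right)
\end{equation*}
both terms are nonnegative, and their sum vanishes only if $c=1$ and $h\in S$.

Suppose that $B(h)<5/8$. Then $u=h^{2}<1/9$. For $0\leq u\leq 1/9$ we have
\begin{equation*}
\frac{21}{20}(8u+3)^{2}<\frac{5}{2}\left(\frac{15}{2}u+\frac{45}{8}\right),
\end{equation*}
since this holds at both endpoints, the left side is convex and the right side is linear. Hence $\alpha^{2}C(h)^{2}<\frac{5}{2}B(h)$. The quadratic polynomial in $c$ in (\ref{Lsix}) thus has negative discriminant, and it is positive.

We have shown that $L(g^{6})\geq 0$, with equality on finitely many lines. Fix $h_{0}\in S$. By (\ref{Lsix}), equality holds for the six forms
\begin{equation*}
h_{0}+\cos\left(\theta-\frac{2\pi j}{3}\right),\qquad \cos\left(\theta-\frac{\pi}{6}-\frac{\pi j}{3}\right),\qquad j=0,1,2.
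\end{equation*}
Consider a linear relation between their sixth powers. The frequencies $1,3,5$ occur in $(h_{0}+\cos\theta)^{6}$ with positive coefficients, they do not occur in $\cos^{6}\theta$, and they cover all residues modulo $3$. So the first three forms do not enter the relation. The frequencies $0,2,4$ and a Vandermonde determinant then show that the last three do not enter it either. The observation applies with $r=6$.
\end{proof}

Putting these results together, we obtain the complete list of cases in which the parameter count is attained.

\begin{cor}\label{classification}
Let $d,n\geq 1$. The equality $p_{2d}(2,2dn)=\lceil(2dn+1)/(n+1)\rceil$ holds if and only if $d=1$, or $n=1$, or $d=n=2$.
\end{cor}

\begin{proof}
We have
\begin{equation*}
\gamma(d,n)=2d-\left\lfloor\frac{2d-1}{n+1}\right\rfloor.
\end{equation*}
In particular $\gamma(1,n)=2$, $\gamma(d,1)=d+1$ and $\gamma(2,2)=3$. Equality in these cases follows from the two classical results recalled in Section \ref{sec1} and from Theorem \ref{three}.

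Now let $d,n\geq 2$ and $(d,n)\neq(2,2)$. If $n\geq 4$, or if $n=3$ and $d\geq 3$, then $(d-1)n+1>2d\geq\gamma(d,n)$. If $n=2$ and $d\geq 4$, then $(d-1)n+1=2d-1$, while $\gamma(d,2)\leq 2d-2$. In all these cases Theorem \ref{lower} gives a strict inequality. The two pairs that remain have $\gamma(2,3)=4$ and $\gamma(3,2)=5$, and they are covered by Theorem \ref{twelve}.
\end{proof}

\begin{rem}
The forms of large length found in the proof of Theorem \ref{twelve} lie on the boundary of their cones. For octics, Theorems \ref{critical} and \ref{three} show that the largest length is attained on the boundary. This suggests the following.

\begin{ques}
Let $d,n\geq 2$. Is $p_{2d}(2,2dn)$ always the length of some form on the boundary of $\Sigma_{d,n}$? Are the two bounds in Theorem {\rm \ref{twelve}} sharp?
\end{ques}
\end{rem}

\end{document}
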